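\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Uq}{U'_q\bigl(\widehat{sl}(2)\bigr)}

\begin{document}

\title[Yang-Baxter relations on two-sided $q$-lattices]{Yang-Baxter relations for intertwiners of $U'_q\bigl(\widehat{sl}(2)\bigr)$-representations on two-sided $q$-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intertwiners are constructed between sums of tensor products of evaluation modules of $\Uq$ without highest or lowest weight. For generic complex weights, Casimir values and spectral parameters, they satisfy an inversion relation and the Yang-Baxter equation, with absolutely convergent sums. For the principal, complementary and strange series, a reality condition makes them unitary operators. Conversely, for generic parameters every intertwiner with an inverse is of this form. Thus Gade's generalized unitarity extends to the Yang-Baxter relations she anticipated. The proof rests on a star-triangle relation in which each spin has its own two-sided $q$-lattice, the lattices being coupled by Adler's equation $Q_4$.
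\end{abstract}

\maketitle

\section{Introduction}

The principal, complementary and strange series of $U_q\bigl(su(1,1)\bigr)$ are weight modules with neither a highest nor a lowest weight \cite{BK}. Groenevelt \cite{Gr2} decomposed certain sums of two tensor products of these modules. A weight space of such a sum consists of functions on a two-sided $q$-lattice. Once the two sides are glued at the origin, the Casimir operator is diagonalized by the vector-valued big $q$-Jacobi transform \cite{Gr1}.

Gade \cite{G} considered the evaluation modules of $\Uq$ attached to the complementary and strange series. She solved the intertwining condition by $_4\phi_3$-series and evaluated the transforms of the solutions. Her concluding result \cite[Corollary 4]{G} states that two particular intertwiners $r_\pm$ between sums of two tensor products have inverses of the same form. She expected this ``generalized unitarity'' to be part of a system of Yang-Baxter type relations. No proof of such relations seems to have appeared.

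The closest later work is due to Ferrando, Loebbert and Wang \cite{FLW1}, \cite{FLW2}. They found a star-triangle relation for spins on the fixed lattice $\pm q^{2\mathbb Z}$. From it they derived inversion and Yang-Baxter relations for modules on which the Cartan generator acts as a shift. Read in terms of weight modules, their Boltzmann weights only reach half-integer values of the weight parameters $\epsilon_i$, which vary continuously in \cite{G}.

Here the weight parameters are arbitrary. Each lattice depends on a point of an elliptic curve, and its two sides are glued at infinity as well as at the origin. The second gluing has a free parameter, which determines both an intertwiner $R$ and the weights of its target. The following is shown.
\begin{itemize}
\item[(i)] The star-triangle relation holds on four different lattices subject to one equation (Theorem \ref{T:ST}). This adds three continuous parameters to the relation of \cite{FLW1}.
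\item[(ii)] The operators $R$ satisfy the inversion relation and the Yang-Baxter equation, up to a sign caused by square roots in their normalization (Theorem \ref{T:YB}). All parameters are generic complex numbers, and no inequalities are imposed on them. This includes the principal series and the pairs with $\beta=1$ of \cite{G}, for which no inversion relation is given there.
\item[(iii)] Under a reality condition the target of $R$ is unitarizable whenever its source is, and $R$ is a unitary operator (Theorem \ref{T:U}).
\item[(iv)] For generic source and target there are exactly two operators $R$. Up to rescaling of the summands, no other intertwiner has an inverse intertwiner (Theorem \ref{T:conv}). In particular, (ii) applies to Gade's operators $r_\pm$ (Corollary \ref{C:G}).
\end{itemize}
Theorem \ref{T:YB} is the principal result. The transform formulae of \cite{G} are not extended, and no spectral theory is needed.

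Several ideas are taken from earlier work. The factorization of an $R$-operator into four operators obeying Coxeter relations is due to Derkachov, Manashov, Karakhanyan and Kirschner \cite{DM}, \cite{DKK}. Stars with four legs as Yang-Baxter weights are standard \cite{Bax}; for the six-vertex model see \cite{BS2}. Discrete spins on a background solving $Q_4$ \cite{Ad}, \cite{ABS} were found by Bazhanov and Sergeev \cite{BS1} at roots of unity, where each spin has finitely many values. The bilateral sums of Lemma \ref{L:sum} are due to Askey \cite{As} and, in a form with three terms, to Rosengren \cite{Ro}.

Section \ref{S:def} introduces the lattices and weight functions, and section \ref{S:U} the modules. The intertwiners and their asymptotics are described in section \ref{S:R}. Section \ref{S:sums} evaluates the sums with two and three legs. Section \ref{S:YB} contains the Yang-Baxter equation and unitarity, and section \ref{S:conv} the converse. Appendix \ref{A:int} verifies the intertwining property, and Appendix \ref{A:sol} determines all solutions of the intertwining condition.

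\section{Definitions}\label{S:def}

Fix $0<q<1$ and put $p=q^2$. The notation of \cite{GR} is used with the base $p$ suppressed:
\begin{equation*}
(a)_\infty=\prod_{k\geq0}(1-ap^k),\qquad\theta(x)=(x,p/x)_\infty,\qquad\vartheta(x)=\theta(qx).
\end{equation*}
Several arguments denote a product. One has
\begin{equation*}
\theta(px)=\theta(1/x)=-\theta(x)/x,\qquad\vartheta(1/x)=\vartheta(x),\qquad\vartheta(px)=-\vartheta(x)/(qx).
\end{equation*}
The relation $x\equiv y$ means $x/y\in p^{\mathbb Z}$, and $\propto$ denotes equality up to a nonzero constant. An elliptic function is a meromorphic function on $\mathbb C^*$ invariant under $x\to px$. The words even and odd refer to $x\to1/x$.

A statement holds generically if it holds outside a countable union of locally closed complex submanifolds of positive codimension. Such a union meets a totally real submanifold of maximal dimension in a null set.

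A \emph{lattice} is a set
\begin{equation*}
\Lambda(\xi)=\xi p^{\mathbb Z}\cup\xi^{-1}p^{\mathbb Z},\qquad\xi^2\not\equiv1.
\end{equation*}
Its two cosets are called sheets. The quotient of $\mathbb C^*/p^{\mathbb Z}$ by $\xi\to1/\xi$ is a Riemann sphere, and the lattices form this sphere with four points removed. Sums over lattices carry the weight
\begin{equation}\label{E:mu}
\mu(t)=\frac{t^2\vartheta(t)^4}{\theta(t^2)},\qquad\mu(pt)=p\mu(t),\qquad\mu(1/t)=-t^{-2}\mu(t).
\end{equation}
Thus $\mu(t)/t$ takes opposite constant values on the two sheets, as in a two-sided Jackson integral.

For $\alpha\in\mathbb C^*$ put
\begin{gather}
K_\alpha(y)=\frac{(q\alpha y)_\infty}{(qy/\alpha)_\infty},\qquad
\chi_\alpha(x,t)=\frac{\vartheta(\alpha xt,\alpha x/t)}{\vartheta(x)^2\vartheta(t)^2},\notag\\
\label{E:W}
\begin{split}
W_\alpha(x,t)&=\frac{\vartheta(\alpha xt)\,(q\alpha x/t,q\alpha t/x)_\infty}{\vartheta(x)^2\vartheta(t)^2}\\
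&=\chi_\alpha(x,t)K_\alpha(t/x)=\chi_\alpha(t,x)K_\alpha(x/t).
\end{split}
\end{gather}
The function $\chi_\alpha(x,t)$ is even and elliptic in $t$. It is therefore written $\chi_\alpha(x,\Lambda')$ for $t\in\Lambda'$. Further,
\begin{equation}\label{E:chi}
\begin{gathered}
\chi_\alpha(px,t)=\alpha^{-2}\chi_\alpha(x,t),\qquad\chi_\alpha(1/x,t)=\chi_{1/\alpha}(x,t),\\
\chi_\alpha(x,t)\chi_{1/\alpha}(x,t)=H_\alpha,\qquad\chi_\alpha(x,t)\chi_{p/\alpha}(x,t)=\frac{\alpha^2}{px^2}H_\alpha,
\end{gathered}
\end{equation}
where the third equation defines $H_\alpha$. This quantity is symmetric in $x\in\Lambda$ and $t\in\Lambda'$ and depends only on the lattices, so it is written $H_\alpha(\Lambda,\Lambda')$.

The triple $(\alpha;\Lambda,\Lambda')$ is called \emph{regular} if $\alpha^2\not\equiv1$ and $H_\alpha(\Lambda,\Lambda')\neq0$. All factors in \eqref{E:W} are then finite and nonzero on $\Lambda\times\Lambda'$. Regularity is preserved by $\alpha\to1/\alpha$ and by $\alpha\to p/\alpha$.

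A \emph{gluing function} of exponent $\gamma$ is a nowhere vanishing function $\chi$ on $\Lambda$ with $\chi(px)=\gamma^{-2}\chi(x)$, considered up to a constant factor. On $\Lambda(\xi)$ it is specified by the ratio $\eta=\chi(\xi)/\chi(1/\xi)$. The space $\mathcal S(\Lambda,\chi)$ consists of the functions $G$ on $\Lambda$ such that each of $G(t)$ and $(G/\chi)(1/t)$ agrees for small $t\in\Lambda$ with a function holomorphic at $0$. The same two germs serve for both sheets. By \eqref{E:W}, $W_\alpha(x,\cdot)$ lies in $\mathcal S\bigl(\Lambda,\chi_\alpha(\cdot,\Lambda')\bigr)$ for $x\in\Lambda'$.

\begin{lemma}\label{L:glue}
Let $\gamma^2\not\equiv1$. Except for at most four values of $\eta$, a gluing function $\chi$ of exponent $\gamma$ on $\Lambda=\Lambda(\xi)$ satisfies $\chi\propto\chi_\gamma(\cdot,\Lambda^*)$ for exactly one lattice $\Lambda^*$. The triple $(\gamma;\Lambda,\Lambda^*)$ is regular.
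\end{lemma}

\emph{Proof}: The function
\begin{equation*}
\tau\mapsto\vartheta(\gamma\xi\tau,\gamma\xi/\tau)\big/\vartheta\bigl(\gamma\tau/\xi,\gamma/(\xi\tau)\bigr)
\end{equation*}
has its zeros at $\tau^{\pm1}\equiv q/(\gamma\xi)$ and its poles at $\tau^{\pm1}\equiv q\xi/\gamma$. They do not cancel, since $\xi^2\not\equiv1$ and $\gamma^2\not\equiv1$. Being even and elliptic of order two, the function is a global coordinate on the sphere. It takes the value $\eta$ exactly once. Neither numerator nor denominator vanishes there, which is regularity. \qed

\section{The modules}\label{S:U}

The generators $e_i,f_i,q^{\pm h_i}$ of $\Uq$, $i=0,1$, are those of \cite{G}, with
\begin{equation*}
\Delta(e_i)=e_i\otimes1+q^{h_i}\otimes e_i,\qquad\Delta(f_i)=f_i\otimes q^{-h_i}+1\otimes f_i
\end{equation*}
and $q^{h_i}$ group-like. For $b,\zeta,c,y_0\in\mathbb C^*$, the evaluation module $V(b,\zeta;y_0)$ consists of the finitely supported functions of $y\in y_0p^{\mathbb Z}$. Both $q^{h_1}$ and $q^{-h_0}$ act as multiplication by $1/y$, and
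\begin{equation}\label{E:V}
\begin{split}
(1-p)(e_1F)(y)&=-qc^{-1}(y^{-1}-qb)F(py),\qquad f_0=\zeta^{-1}e_1,\\
(1-p)(f_1F)(y)&=c\bigl(1-y/(qb)\bigr)F(y/p),\qquad\quad\ e_0=\zeta f_1.
\end{split}
\end{equation}
Different values of $c$ give isomorphic modules.

On the point mass at $y$, the operator $(1-p)^2e_1f_1$ has the eigenvalue
\begin{equation*}
-qy^{-1}(1-qby)(1-qy/b).
\end{equation*}
If these numbers do not vanish, they determine \eqref{E:V} up to a rescaling of the basis. Comparing them with \cite[section 3]{G} gives
\begin{equation*}
W^{(\epsilon,q^{2\sigma})}(\zeta)\cong V(-q^{2\sigma},\zeta;q^{2\epsilon}),\qquad W^{(\epsilon,q^{2\sigma})*}(\zeta)\cong V(-q^{2\sigma},\zeta;q^{-2\epsilon}).
\end{equation*}
The principal series corresponds to $|b|=1$. If $\mathbb C_-$ denotes the one-dimensional module with $q^{h_i}=-1$, then \eqref{E:V} shows
\begin{equation}\label{E:sign}
V(b,\zeta;-y_0)\cong\mathbb C_-\otimes V(-b,-\zeta;y_0)\cong V(-b,-\zeta;y_0)\otimes\mathbb C_-.
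\end{equation}

Tensor products are described by heights $x_j$ on lattices $\Lambda_j$, $0\leq j\leq n$. Given $\mathbf u=(u_1,\ldots,u_{2n})\in(\mathbb C^*)^{2n}$, the $j$-th factor has the variable $y_j=x_j/x_{j-1}$ and the parameters
\begin{equation*}
b_j=u_{2j-1}/u_{2j},\qquad\zeta_j=u_{2j-1}u_{2j},\qquad c_j=\prod_{k>j}(qb_k)^{-1}.
\end{equation*}
The shift $y_j\to py_j$ multiplies $x_j,\ldots,x_n$ by $p$. In this way $\Uq$ acts by difference operators on the space $\mathcal F$ of all functions on $\Lambda_0\times\cdots\times\Lambda_n$. The submodule $\mathcal F_c$ of finitely supported functions is a direct sum of $n$-fold tensor products, one for each value of $x_0$ and each choice of sheets for $x_1,\ldots,x_n$.

The pairs of tensor products in \cite{G} arise for $n=2$ with $x_0$ and the sheet of $x_2$ fixed. Writing $\varepsilon=\pm1$ for the sign called $\beta$ there, take $b_j=-q^{2\sigma_j}$, $\zeta_1=1/\zeta_2=\tilde z^{1/2}$ and
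\begin{equation}\label{E:dict}
\begin{gathered}
x_0^{-2}=\varepsilon q^{2(\epsilon_1+\epsilon'_1)},\qquad x_2\equiv x_0q^{2(\epsilon_1-\epsilon_2)},\\
\Lambda_1=x_0q^{2\epsilon_1}p^{\mathbb Z}\cup\varepsilon x_0q^{2\epsilon'_1}p^{\mathbb Z}.
\end{gathered}
\end{equation}
By \eqref{E:sign}, the two sheets of $\Lambda_1$ carry the two members of the pair. The target pair is described in the same way by a set $\Lambda'_1$ formed with $\epsilon_4$ and $\epsilon'_4$. The constraint $\epsilon_4+\epsilon'_4=\epsilon_1+\epsilon'_1$ of \cite[section 7.1]{G} makes $\Lambda'_1$ a lattice.

\section{The intertwiners}\label{S:R}

The intertwiner is assembled from four operators, each exchanging two neighbouring entries of $\mathbf u$. This section defines them, gives the matrix elements of the product, and determines their behaviour at $0$ and $\infty$.

\begin{definition}
A configuration $\omega$ consists of parameters $\mathbf u$ with $u_i^2\not\equiv u_k^2$ for $i\neq k$, lattices $\Lambda_0,\ldots,\Lambda_n$, and gluing functions $\chi_j$ of exponent $qu_{2j+1}/u_{2j}$ on $\Lambda_j$ for $0<j<n$. The configuration $s_i\omega$ has $u_i$ and $u_{i+1}$ exchanged. Its remaining data, and an operator $S_i=S_i(\omega)$, are as follows.

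For $i=2j-1$ put $\beta=u_{2j}/u_{2j-1}$. The functions $\chi_{j-1}$ and $\chi_j$, where present, are multiplied by $\chi_\beta(\cdot,\Lambda_j)$ and $\chi_\beta(\cdot,\Lambda_{j-1})$, respectively, and
\begin{equation*}
S_{2j-1}F=H_\beta(\Lambda_{j-1},\Lambda_j)^{-1/2}\,W_\beta(x_{j-1},x_j)\,F.
\end{equation*}

For $i=2j$ put $\alpha=qu_{2j}/u_{2j+1}$ and write $\chi_j\propto\chi_{p/\alpha}(\cdot,\Lambda^*_j)$. The pair $(\Lambda_j,\chi_j)$ is replaced by $\bigl(\Lambda_j^*,\chi_\alpha(\cdot,\Lambda_j)\bigr)$, and $S_{2j}$ acts on the $j$-th height by
\begin{equation*}
(S_{2j}F)(x)=\frac1{(p,\alpha^2)_\infty}\sum_{t\in\Lambda_j}\mu(t)W_\alpha(x,t)F(t),\qquad x\in\Lambda_j^*.
\end{equation*}
\end{definition}

The configurations form a connected complex manifold $\mathcal P$ with local coordinates $u_i,\xi_j,\eta_j$. The map $s_i$ is defined outside a proper analytic subset $Z_i$, given by $H_\beta=0$ or by the exceptional values in Lemma \ref{L:glue}. By \eqref{E:chi} and that lemma, it is a holomorphic involution of $\mathcal P\setminus Z_i$. In a product of operators, each factor is taken at the configuration produced by the factors to its right.

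\begin{definition}
For $0<j<n$,
\begin{equation*}
r_j=s_{2j}s_{2j+1}s_{2j-1}s_{2j},\qquad R_j(\omega)=S_{2j}S_{2j+1}S_{2j-1}S_{2j}.
\end{equation*}
\end{definition}

The map $r_j$ exchanges $(b_j,\zeta_j)$ with $(b_{j+1},\zeta_{j+1})$ and replaces $\Lambda_j$ by a new lattice $\Lambda'_j$. The operator acts on the $j$-th height by
\begin{equation*}
(R_jF)(x')=\sum_{x\in\Lambda_j}\mu(x)R^j_\omega(x'|x_{j-1},x,x_{j+1})F(x).
\end{equation*}
For $j=1$ and $\Lambda^*=\Lambda_1^*$, the kernel is
\begin{equation}\label{E:R}
\begin{split}
R^1_\omega(x'|x_0,x,x_2)=N\sum_{t\in\Lambda^*}\mu(t)\,&W_{qu_1/u_4}(x',t)\,W_{u_3/u_1}(x_0,t)\\
\cdot\,&W_{u_4/u_2}(x_2,t)\,W_{qu_2/u_3}(x,t)
\end{split}
\end{equation}
with
\begin{equation*}
N^{-1}=(p,p,pu_1^2/u_4^2,pu_2^2/u_3^2)_\infty\sqrt{H_{u_3/u_1}(\Lambda_0,\Lambda^*)H_{u_4/u_2}(\Lambda_2,\Lambda^*)}.
\end{equation*}
Each matrix element is thus a combination of two $_4\psi_4$-series. By \eqref{E:chi}, the rule determining $\Lambda'_1$ reads
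\begin{equation}\label{E:four}
\chi_{qu_1/u_4}(t,\Lambda'_1)\,\chi_{u_3/u_1}(t,\Lambda_0)\,\chi_{u_4/u_2}(t,\Lambda_2)\,\chi_{qu_2/u_3}(t,\Lambda_1)\propto t^{-2}
\end{equation}
for $t\in\Lambda^*$. Other values of $j$ only shift the indices.

\begin{proposition}\label{P:int}
Whenever $r_j\omega$ is defined, $R_j(\omega):\mathcal F_c\to\mathcal F$ intertwines the actions of $\Uq$ belonging to $\omega$ and $r_j\omega$.
\end{proposition}

This is the intertwining property in the sense of \cite{G}. It is proved in Appendix \ref{A:int}. Both that proof and the convergence of all later sums depend on the next lemma.

\begin{lemma}\label{L:asy}
Let $(\alpha;\Lambda,\Lambda')$ be regular and $G\in\mathcal S\bigl(\Lambda,\chi_{p/\alpha}(\cdot,\Lambda')\bigr)$. Then
\begin{equation*}
(\mathcal WG)(x)=\sum_{t\in\Lambda}\mu(t)W_\alpha(x,t)G(t),\qquad x\in\Lambda',
\end{equation*}
converges absolutely, and $\mathcal WG\in\mathcal S\bigl(\Lambda',\chi_\alpha(\cdot,\Lambda)\bigr)$. If $\alpha$, the lattices, and the values and germs of $G$ depend holomorphically on parameters, so do the values and germs of $\mathcal WG$.
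\end{lemma}

\emph{Proof}: By \eqref{E:W} and \eqref{E:chi}, the summand is $O(t)$ at $0$ and $O(1/t)$ at $\infty$. For $\Lambda=\Lambda(\tau)$ consider the even elliptic function
\begin{equation*}
E(t)=-(p)_\infty^2\,\vartheta(\tau)^2\,\frac{t\,\vartheta(t)^2}{\theta(t\tau,t/\tau)}.
\end{equation*}
Its residue at $\tau$ is $\mu(\tau)$. By \eqref{E:mu}, its residue is then $\mu(t)$ at every $t\in\Lambda$.

Choose a circle $|t|=\varrho$ which avoids $\Lambda$ and is so small that $G$ is given by a holomorphic function on $|t|\leq\varrho$. The product $E(t)W_\alpha(x,t)$ has no poles in $\mathbb C^*\setminus\Lambda$. It is an elliptic function times $K_\alpha(t/x)$, so it stays bounded on the circles $|t|=\varrho p^k$ as $k\to\infty$. The residue theorem and the last form of \eqref{E:W} give
\begin{equation*}
\begin{split}
(\mathcal WG)(x)={}&\oint_{|t|=\varrho}E(t)\chi_\alpha(t,\Lambda')K_\alpha(x/t)G(t)\frac{dt}{2\pi i}\\
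&+\sum_{t\in\Lambda,\,|t|>\varrho}\mu(t)\chi_\alpha(t,\Lambda')K_\alpha(x/t)G(t).
\end{split}
\end{equation*}
The right side is holomorphic for $|x|<\varrho|\alpha|/q$, and jointly so in the parameters.

To treat $x\to\infty$, put $\chi=\chi_{p/\alpha}(\cdot,\Lambda')$ and $\check G(t)=(G/\chi)(1/t)$. Since $\chi(t)\chi(1/t)$ is constant, $\check G$ lies in the same space as $G$. The substitution $t\to1/t$, together with \eqref{E:mu}--\eqref{E:chi}, yields
\begin{equation*}
(\mathcal WG)(x)\propto\sum_{t\in\Lambda}\mu(t)K_\alpha(xt)\check G(t)\propto\chi_\alpha(x,\Lambda)\,(\mathcal W\check G)(1/x).
\end{equation*}
The first part applies to $\check G$. \qed

\medskip

Because of \eqref{E:four}, any one of the four factors in \eqref{E:R} can play the role of $W_\alpha$ in the lemma, with $G$ the product of the other three. Hence:
\begin{equation}\label{E:smooth}
\begin{gathered}
\text{as a function of the argument on a leg $W_\alpha$,}\\
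\text{the kernel \eqref{E:R} lies in the space $\mathcal S$ with gluing function $\chi_\alpha(\cdot,\Lambda^*)$.}
\end{gathered}
\end{equation}

\section{The sums with two and three legs}\label{S:sums}

Subsection \ref{S:bil} recalls two bilateral summations and derives an inversion relation for $W_\alpha$. Subsection \ref{S:ST} establishes the star-triangle relation.

\subsection{Bilateral summations}\label{S:bil}

For a function $w$ let $I(z)=\sum_{t\equiv z}t\,w(t)$, and put
\begin{equation*}
g(z,z')=\frac{z\,\theta(z'/z,d_2d_3zz')}{\theta(d_2z,d_3z,d_2z',d_3z')}.
\end{equation*}
Below, $z$ and $z'$ avoid the zeros of all $\theta(d_i\,\cdot)$. A proof is included in order to fix the exact range of validity.

\begin{lemma}\label{L:sum}
\textup{(a)} If $w(t)=(a_1t,a_2t)_\infty/(d_2t,d_3t)_\infty$ and $|a_1a_2|<p|d_2d_3|$, then
\begin{equation*}
I(z)-I(z')=g(z,z')\frac{(p,a_1/d_2,a_1/d_3,a_2/d_2,a_2/d_3)_\infty}{\bigl(a_1a_2/(pd_2d_3)\bigr)_\infty}.
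\end{equation*}

\textup{(b)} Let $w(t)=\prod_{i=1}^3(a_it)_\infty/(d_it)_\infty$, where $a_1a_2a_3=p^2d_1d_2d_3$ and $a_i\not\equiv d_1$ for all $i$. Put $f(z)=z^2\prod_{i=1}^3\theta(a_iz)/\theta(d_iz)$. If $f(z)=f(z')$, then
\begin{equation*}
I(z)-I(z')=g(z,z')\,(p)_\infty\prod_{i=1}^3\frac{(a_i/d_2,a_i/d_3)_\infty}{(pd_1/a_i)_\infty}.
\end{equation*}
\end{lemma}

\emph{Proof}: In case (b), take the parameters generic at first. Then $I$ and $f$ are elliptic with at most simple poles at the points $1/d_i$, and
\begin{equation*}
\frac{I(z)}{f(z)}=\sum_{t\equiv z}\frac1t\prod_{i=1}^3\frac{\bigl(p/(d_it)\bigr)_\infty}{\bigl(p/(a_it)\bigr)_\infty}.
\end{equation*}
Let $B$ be the value of this sum at $z=1/d_1$. Then $I-Bf$ has poles at $1/d_2$ and $1/d_3$ only. The same is true of the elliptic function $g(\cdot,z')$, which vanishes at $z'$. Therefore
\begin{equation}\label{E:BC}
I(z)-I(z')=B\bigl(f(z)-f(z')\bigr)+C\,g(z,z').
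\end{equation}
By antisymmetry, $C$ depends on neither $z$ nor $z'$.

At $z=p/a_1$ and $z'=p/a_2$ the function $f$ vanishes and the sums are unilateral. The nonterminating $q$-Saalsch\"utz sum in its $q$-integral form \cite[section 2.10]{GR} states that at these points
\begin{equation}\label{E:Sears}
I(z)-I(z')=z\,\theta(z'/z)\,(p)_\infty\prod_{i=1}^3\frac{(a_3/d_i)_\infty}{(d_iz,d_iz')_\infty}.
\end{equation}
Since $d_2d_3zz'=a_3/d_1$, this gives the stated value of $C$. Both $B$ and $C$ are continuous as long as $a_i\not\equiv d_1$, so \eqref{E:BC} extends to all such parameters. This proves (b).

In case (a), $I$ has only two poles, so \eqref{E:BC} holds with $B=0$. The constant follows from the limit of \eqref{E:Sears} as $a_3,d_1\to0$ with $a_3/d_1$ fixed. \qed

\medskip

The lemma will be applied with $z=1/z'=\tau$ and $d_i=q/(\alpha_iv_i)$. Direct substitution gives
\begin{equation}\label{E:aux}
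\frac{\mu(\tau)}\tau\,\chi_{\alpha_2}(v_2,\tau)\chi_{\alpha_3}(v_3,\tau)\,g(\tau,1/\tau)=-\frac{\theta(d_2d_3)}{\vartheta(v_2)^2\vartheta(v_3)^2}.
\end{equation}

\begin{proposition}\label{P:inv}
If $(\alpha;\Lambda,\Lambda')$ is regular and $x,y\in\Lambda'$, then
\begin{equation*}
\sum_{t\in\Lambda}\mu(t)W_\alpha(x,t)W_{p/\alpha}(y,t)=(p,p,\alpha^2,p^2/\alpha^2)_\infty\frac{\delta_{x,y}}{\mu(x)}.
\end{equation*}
\end{proposition}

\emph{Proof}: Apply Lemma \ref{L:sum}(a) to $w(t)=K_\alpha(t/x)K_{p/\alpha}(t/y)$ and use \eqref{E:aux}. The sum equals
\begin{equation*}
-\frac{\theta\bigl(1/(xy)\bigr)}{\vartheta(x)^2\vartheta(y)^2}\,(\alpha^2,p^2/\alpha^2,px/y,py/x)_\infty.
\end{equation*}
The theta function vanishes if $x$ and $y$ lie on different sheets. The last product vanishes if they are distinct points of one sheet. For $x=y$ the stated value results. \qed

\subsection{The star-triangle relation}\label{S:ST}

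In this subsection $\{i,j,k\}=\{1,2,3\}$ and $\alpha'_i=q/\alpha_i$.

\begin{theorem}\label{T:ST}
Let $\alpha_1\alpha_2\alpha_3=p$, and let $\Gamma,\Gamma_1,\Gamma_2,\Gamma_3$ be lattices such that all $(\alpha_i;\Gamma_i,\Gamma)$ are regular and
\begin{equation}\label{E:Q4}
\chi_{\alpha_1}(t,\Gamma_1)\,\chi_{\alpha_2}(t,\Gamma_2)\,\chi_{\alpha_3}(t,\Gamma_3)\propto t^{-2},\qquad t\in\Gamma.
\end{equation}
Suppose that one of the triples $(\alpha'_k;\Gamma_i,\Gamma_j)$ is regular. Then all three are regular, and there is a constant $\kappa\neq0$ such that for all $v_i\in\Gamma_i$
\begin{multline}\label{E:ST}
\sum_{t\in\Gamma}\mu(t)W_{\alpha_1}(v_1,t)W_{\alpha_2}(v_2,t)W_{\alpha_3}(v_3,t)\\
=-\kappa\,(p,\alpha_1^2,\alpha_2^2,\alpha_3^2)_\infty\,W_{\alpha'_3}(v_1,v_2)W_{\alpha'_1}(v_2,v_3)W_{\alpha'_2}(v_3,v_1).
\end{multline}
The constant is given by each of the three relations
\begin{equation}\label{E:legs}
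\chi_{\alpha_i}(v,\Gamma)=\kappa\,\theta(\alpha_i^2)\,\chi_{\alpha'_k}(v,\Gamma_j)\,\chi_{\alpha'_j}(v,\Gamma_k),\qquad v\in\Gamma_i.
\end{equation}
\end{theorem}

\emph{Proof}: Let $\Gamma=\Lambda(\tau)$, $a_i=q\alpha_i/v_i$ and $d_i=q/(\alpha_iv_i)$. In the notation of Lemma \ref{L:sum}(b),
\begin{equation*}
w(t)=\prod_iK_{\alpha_i}(t/v_i),\qquad f(t)=t^2\prod_i\frac{\chi_{\alpha_i}(t,v_i)}{\chi_{\alpha_i}(v_i,t)}.
\end{equation*}
So \eqref{E:Q4} says $f(\tau)=f(1/\tau)$. Moreover $a_i/d_i=\alpha_i^2$ and
\begin{equation*}
\frac{a_i}{d_j}=\frac{pv_j}{\alpha_kv_i},\qquad d_id_j=\frac{\alpha_k}{v_iv_j},\qquad a_ia_j=\frac{p^2}{\alpha_kv_iv_j}.
\end{equation*}
Hence $H_{\alpha'_k}(\Gamma_i,\Gamma_j)=0$ is equivalent to $a_i\equiv d_j$ for some choice of sheets. It is likewise equivalent to $d_id_j\equiv1$, or to $a_ia_j\equiv1$, for some choice of sheets.

Suppose that one of these three quantities $H$ vanishes, say $a_2\equiv d_1$. The possible zeros of $f$ are then $1/a_1,1/a_3$, and its possible poles are $1/d_2,1/d_3$. If $f$ is constant, then $a_3\equiv d_2$ and $a_1\equiv d_3$, because $a_3\not\equiv d_3$. Otherwise $f$ has order two, and $f(\tau)=f(1/\tau)$ implies $a_1a_3\equiv d_2d_3\equiv1$ by Abel's theorem. In both cases all three quantities vanish, contrary to the hypothesis. So all three triples are regular, and Lemma \ref{L:sum}(b) applies.

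Use \eqref{E:aux} together with $\theta(d_2d_3)=\vartheta(\alpha'_1v_2v_3)$. The left side of \eqref{E:ST} becomes
\begin{equation*}
-\frac{(p,\alpha_2^2,\alpha_3^2)_\infty}{(p/\alpha_1^2)_\infty}\,\chi_{\alpha_1}(v_1,\Gamma)\,K_{\alpha'_3}(v_2/v_1)K_{\alpha'_2}(v_3/v_1)\,W_{\alpha'_1}(v_2,v_3).
\end{equation*}
This is the right side of \eqref{E:ST}, with $\kappa$ replaced by the function $\kappa_1(v_1)$ defined by \eqref{E:legs} for $i=1$. The same argument works with any index in place of $1$. As the remaining factors in \eqref{E:ST} do not vanish, $\kappa_1(v_1)=\kappa_2(v_2)=\kappa_3(v_3)$ for all $v_1,v_2,v_3$. Hence these functions are one and the same constant. \qed

\medskip

\emph{Remark}: Condition \eqref{E:Q4} is a single equation, which by Lemma \ref{L:glue} generically determines $\Gamma_3$ from the other three lattices. It is a three-leg form of $Q_4$, and \eqref{E:legs} contains the other three, whose equivalence is known from \cite{ABS}. If all four lattices equal $\Lambda(\sqrt{-1})$, the condition holds identically. Then $W_{q^{2a}}$ is a constant multiple of the weight $w_a$ of \cite{FLW1}, and \eqref{E:ST} reduces to equation (6) of that paper. The odd weights $w_a^-$ used there connect $\Lambda(\sqrt{-1})$ with $\Lambda(q\sqrt{-1})$.

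\section{The Yang-Baxter equation and unitarity}\label{S:YB}

Subsection \ref{S:succ} translates the sums of section \ref{S:sums} into Coxeter relations. In subsection \ref{S:main} these are composed where all operators are bounded, and the result is continued analytically. Subsection \ref{S:unit} treats the real forms. A sign $\pm$ may depend on the configuration and on the choice of the roots $H_\beta^{1/2}$, but never on the heights.

\subsection{Successive action of the elementary operators}\label{S:succ}

\begin{proposition}\label{P:cox}
Wherever both sides are defined,
\begin{equation*}
s_i^2=1,\qquad s_is_k=s_ks_i\quad(|i-k|>1),\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1}.
\end{equation*}
The kernels of the operators $S_i$ satisfy the same relations up to sign.
\end{proposition}

\emph{Proof}: The relation $S_i^2=\pm1$ follows from $W_\beta W_{1/\beta}=H_\beta$ and Proposition \ref{P:inv}. The commutation relations are immediate from the definitions.

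It remains to compare $s_2s_1s_2$ with $s_1s_2s_1$. Along the first word, the three operators have the parameters
\begin{equation*}
\alpha_2=qu_2/u_3,\qquad\alpha_1=u_3/u_1,\qquad\alpha_3=qu_1/u_2,
\end{equation*}
in this order. The lattice $\Gamma_2=\Lambda_1$ is replaced first by some $\Gamma$ and then by some $\Gamma_3$. With $\Gamma_1=\Lambda_0$, the rule defining $\Gamma_3$ is \eqref{E:Q4}. Along the second word the parameters are $\alpha'_3,\alpha'_1,\alpha'_2$. Its first step is defined, so $(\alpha'_3;\Gamma_1,\Gamma_2)$ is regular and Theorem \ref{T:ST} applies.

Initially $\chi_1(x)\propto x^{-2}/\chi_{\alpha_2}(x,\Gamma)$. By \eqref{E:legs} with $i=2$, the map $s_1$ turns this into
\begin{equation*}
x^{-2}/\chi_{\alpha'_1}(x,\Gamma_3)\propto\chi_{p/\alpha'_1}(x,\Gamma_3).
\end{equation*}
So the second word also produces $\Gamma_3$. By \eqref{E:legs} with $i=3$ and $i=1$, both words give the same gluing function on $\Gamma_3$ and multiply a gluing function on $\Gamma_1$ by the same factor. Thus the configurations agree.

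By \eqref{E:ST}, the quotient of the two kernels is
\begin{equation*}
-\kappa\,\theta(\alpha_1^2)\sqrt{H_{\alpha'_3}(\Gamma_1,\Gamma_2)H_{\alpha'_2}(\Gamma_1,\Gamma_3)\big/H_{\alpha_1}(\Gamma_1,\Gamma)}.
\end{equation*}
Multiplying \eqref{E:legs} for $i=1$ at $v$ and at $1/v$ shows that its square is $1$.

For $s_2s_3s_2$ the argument is the same with $\Gamma_1=\Lambda_2$, $\alpha_1=u_4/u_2$ and $\alpha_3=qu_3/u_4$. All other cases are shifts of these two. \qed

\medskip

A configuration is called \emph{admissible} if every word in the $s_i$ is defined on it. Let $\mathcal P_L$ be the set on which all words of length at most $L$ are defined. Then $\mathcal P_{L+1}$ arises from $\mathcal P_L$ by removing the preimages of the $Z_i$ under finitely many open holomorphic maps. So each $\mathcal P_L$ is open, dense and connected, and it meets the set where all $|u_i|=1$.

A word longer than $n(2n-1)$ can be shortened by braid moves and a cancellation \cite[Theorem 3.3.1]{BB}. Hence the sets $\mathcal P_L$ stabilize. The admissible configurations therefore form a connected, dense open set $\mathcal P^\circ$, on which the symmetric group of degree $2n$ acts.

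\subsection{The Yang-Baxter equation}\label{S:main}

\begin{theorem}\label{T:YB}
For every admissible configuration, $r_j^2\omega=\omega$ and $r_jr_{j+1}r_j\omega=r_{j+1}r_jr_{j+1}\omega$. The kernels of the intertwiners satisfy
\begin{gather}
R_jR_j=\pm1,\label{E:RR}\\
R_jR_{j+1}R_j=\pm R_{j+1}R_jR_{j+1},\label{E:YB}\\
R_jS_{2j-1}=\pm S_{2j+1}R_j,\qquad R_jS_{2j+1}=\pm S_{2j-1}R_j,\label{E:RS}
\end{gather}
and all sums over intermediate heights converge absolutely.
\end{theorem}

Written out for $j=1$, equations \eqref{E:RR} and \eqref{E:YB} are
\begin{equation*}
\sum_t\mu(t)\,R^1_{r_1\omega}(x'|x_0,t,x_2)\,R^1_\omega(t|x_0,x,x_2)=\pm\frac{\delta_{x,x'}}{\mu(x)}
\end{equation*}
and
\begin{multline}\label{E:YBex}
\sum_t\mu(t)\,R^1_{r_2r_1\omega}(x'_1|x_0,t,x'_2)\,R^2_{r_1\omega}(x'_2|t,x_2,x_3)\,R^1_\omega(t|x_0,x_1,x_2)\\
=\pm\sum_t\mu(t)\,R^2_{r_1r_2\omega}(x'_2|x'_1,t,x_3)\,R^1_{r_2\omega}(x'_1|x_0,x_1,t)\,R^2_\omega(t|x_1,x_2,x_3).
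\end{multline}
On the left sides $t$ runs over the lattice $\Lambda_1$ of $r_1\omega$. On the right side of \eqref{E:YBex} it runs over the lattice $\Lambda_2$ of $r_2\omega$. For fixed $x_0$ and a fixed sheet of $x_3$, equation \eqref{E:YBex} is the Yang-Baxter equation in braid form on a sum of four triple tensor products. The weights of the factors change according to the maps $r_j$.

\medskip

\emph{Proof}: The identities for $r_j$, as well as $r_js_{2j\mp1}=s_{2j\pm1}r_j$, hold in the symmetric group.

First let $|u_i|=1$ for all $i$. Then $|\beta|=1$ in $S_{2j-1}$, so $W_\beta$ is bounded by \eqref{E:W} and \eqref{E:chi}. In $S_{2j}$ one has $|\alpha|=q$, and the same formulae give
\begin{equation*}
|\mu(x)\mu(t)|^{1/2}\,|W_\alpha(x,t)|\leq C\min\bigl(|x/t|,|t/x|\bigr)^{1/2}.
\end{equation*}
The right side has bounded row and column sums. Thus the absolute values of the kernels of all $S_i$ define bounded operators between the $\ell^2$-spaces with weight $\prod_j|\mu(x_j)|$. Every multiple sum in a product of the $S_i$ therefore converges absolutely, and Proposition \ref{P:cox} may be applied inside the product. Its relations present the symmetric group. Hence two words for the same permutation give the same operator up to a sign, which is locally constant if the square roots are chosen continuously. This proves \eqref{E:RR}--\eqref{E:RS} for $|u_i|=1$.

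Now let $\omega\in\mathcal P^\circ$ be arbitrary, and consider the left side of \eqref{E:YBex}. By \eqref{E:smooth}, each of its three factors lies in a space $\mathcal S$ as a function of $t$. From right to left, the gluing functions are:
\begin{itemize}
\item the function $\chi_1$ of $r_1\omega$,
\item the factor by which $r_2$ multiplies this function,
\item $t^{-2}$ divided by the function $\chi_1$ of $r_2r_1\omega$.
\end{itemize}
Their product is $t^{-2}$. So the summand is $O(t)$ at $0$ and $O(1/t)$ at $\infty$. By Lemma \ref{L:asy}, the bounds are locally uniform in $\omega$. The right side of \eqref{E:YBex} and the sum in \eqref{E:RR} are treated in the same way, and \eqref{E:RS} contains no intermediate sum.

Near any point of $\mathcal P^\circ$, the lattice points and square roots can be chosen holomorphically. Both sides of each identity are then holomorphic. Consider the set of configurations near which an identity holds, for all heights and with one sign. This set is open, and it is closed by the identity theorem. It is not empty, because a holomorphic function vanishing for $|u_1|=\cdots=|u_{2n}|=1$ vanishes identically. As $\mathcal P^\circ$ is connected, the theorem follows. \qed

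\medskip

\emph{Remark}: Formula \eqref{E:R} remains meaningful at $u_3=u_1$, $u_4=u_2$. There $W_1=\pm H_1^{1/2}$ is constant and \eqref{E:four} gives $\Lambda'_1=\Lambda_1$. Proposition \ref{P:inv} then yields the initial condition $R_1=\pm1$.

\subsection{Unitary intertwiners}\label{S:unit}

Put $\tilde x=-\bar x$, and let $\omega^\dagger$ be the configuration with the data
\begin{equation*}
1/\bar u_i,\qquad\tilde\Lambda_j,\qquad x^{-2}\big/\,\overline{\chi_j(\tilde x)}.
\end{equation*}
The function $\nu(x)=\vartheta(-x)^2/\vartheta(x)^2$ is constant on each lattice and has modulus one on the imaginary axis. The definitions give
\begin{equation}\label{E:conj}
\overline{W_\alpha(x,t)}=\frac{W_{\bar\alpha}(\tilde x,\tilde t)}{\nu(\tilde x)\nu(\tilde t)},\qquad\overline{\mu(t)}=\nu(\tilde t)^2\mu(\tilde t),
\end{equation}
and $\chi_\alpha$ transforms like $W_\alpha$. By \eqref{E:chi}, the operation $\dagger$ therefore turns a gluing function $\chi_\gamma(\cdot,\Lambda)$ into $\chi_{p/\bar\gamma}(\cdot,\tilde\Lambda)$, and an additional factor $\chi_\beta(\cdot,\Lambda)$ into $\chi_{1/\bar\beta}(\cdot,\tilde\Lambda)$. Hence $\dagger$ commutes with every $s_i$.

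\begin{definition}
For $J\subset\{1,\ldots,n\}$ let $s_J=\prod_{j\in J}s_{2j-1}$. A configuration is unitary of type $J$ if $\omega^\dagger=s_J\omega$ and
\begin{equation}\label{E:pos}
(1-qb_jy_j)(1-qy_j/b_j)>0\qquad\text{for $j\in J$ and all values of $y_j$}.
\end{equation}
\end{definition}

The first condition forces all lattices to be imaginary, because $\xi^{-1}\equiv-\bar\xi$ is impossible. Thus the $y_j$ are real and $\mu$ has constant phase on each lattice. It also gives $|\zeta_j|=1$, with $|b_j|=1$ for $j\notin J$ and $b_j>0$ for $j\in J$. The factors with $j\notin J$ belong to the principal series. By \eqref{E:pos}, the others belong to the complementary or strange series. In view of \eqref{E:sign}, taking real $b_j$ positive is no restriction.

Let $\Omega$ be the function by which $\prod_{j\in J}S_{2j-1}$ multiplies. The shift $y_k\to py_k$ multiplies $\Omega$ by $\prod_{j\in J,\,j>k}b_j^2$. For $k\in J$ there is the additional factor $(1-qb_ky_k)/(1-qy_k/b_k)$.

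If $\omega^\dagger=s_J\omega$, then \eqref{E:pos} holds exactly when $\Omega$ has constant phase. One implication follows from the shift formula just given. Conversely, \eqref{E:pos} makes $K_{1/b_j}(y_j)$ positive, and the set of values of $y_j$ is closed under inversion. By the two factorizations in \eqref{E:W}, the phase of $W_{1/b_j}$ then depends on neither argument.

In particular the factors $\chi_{1/b_j}$ have constant phase. So the condition $\omega^\dagger=s_J\omega$ prescribes the moduli of the ratios $\eta_j$ and leaves their phases free. Unitary configurations of every type exist, for instance with $\Lambda_j=\Lambda(\sqrt{-1})$ and $q<b_j<1$ for $j\in J$. They form an open part of the fixed set of an antiholomorphic involution, so almost all of them are admissible.

Let $\mathcal H_\omega$ be the $\ell^2$-space with weight $|\Omega|\prod_{0<j<n}|\mu(x_j)|$. Comparing the shift formula with \eqref{E:V} shows that on each tensor product this is a constant multiple of the norm in which the canonical basis is orthonormal.

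\begin{theorem}\label{T:U}
If $\omega$ is admissible and unitary, then so is $r_j\omega$, and $R_j(\omega)$ extends to a unitary operator $\mathcal H_\omega\to\mathcal H_{r_j\omega}$. Equations \eqref{E:RR} and \eqref{E:YB} hold as identities between unitary operators.
\end{theorem}

\emph{Proof}: Put $\omega'=r_j\omega$, and let $J'$ be the image of $J$ under the transposition of $j$ and $j+1$. Then
\begin{equation*}
\omega'^\dagger=r_js_J\omega=s_{J'}\omega'.
\end{equation*}
So the lattices of $\omega'$ are imaginary. Let $\Omega'$ be the function belonging to $\omega'$ and $J'$. The fixed heights are suppressed below.

Apply \eqref{E:conj} to \eqref{E:R}. All factors $\nu$ cancel except those of $x$ and $x'$. Hence $\overline{R_\omega(x'|x)}$ is a unimodular constant times $R_{\omega'^\dagger}(x|x')$. Combined with \eqref{E:RS} at $\omega'$, this gives
\begin{equation}\label{E:adj}
\overline{R_\omega(x'|x)}\,\Omega'(x')=\lambda\,\Omega(x)\,R_{\omega'}(x|x'),\qquad|\lambda|=1.
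\end{equation}
The diagonal part of \eqref{E:RR} at $\omega'$ now reads
\begin{equation*}
\mu(x')\Omega'(x')\sum_x\frac{\mu(x)}{\Omega(x)}\,|R_\omega(x'|x)|^2=\pm\lambda.
\end{equation*}
Thus $\Omega'$ has constant phase, and $\omega'$ is unitary.

Pass to the orthonormal bases of point masses. By \eqref{E:adj}, the conjugate transpose of the matrix of $R_j(\omega)$ is a unimodular multiple of the matrix of $R_j(\omega')$. Equation \eqref{E:RR} at $\omega$ and at $\omega'$ shows that its columns and its rows are orthonormal. So $R_j(\omega)$ is unitary. The matrix elements of the operator products are the sums in Theorem \ref{T:YB}. \qed

\section{Inverse intertwiners}\label{S:conv}

In \cite{G} the target is prescribed instead of a gluing function. This section shows that a prescribed target allows two gluing functions, and that the two resulting operators are the only invertible intertwiners.

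Let $n=2$. The data are $\mathbf u,\Lambda_0,\Lambda_1,\Lambda_2$ and the target lattice $\Lambda'_1$. As in \eqref{E:dict}, $x_0$ and the sheet of $x_2$ are fixed.

\begin{proposition}\label{P:two}
For generic data there are exactly two admissible configurations $\omega_\pm$ with the given $\mathbf u,\Lambda_0,\Lambda_1,\Lambda_2$ for which $r_1\omega_\pm$ has the middle lattice $\Lambda'_1$. The gluing functions $\chi'_\pm$ of $r_1\omega_\pm$ are not proportional.
\end{proposition}

\emph{Proof}: By Lemma \ref{L:glue}, a choice of $\chi_1$ is a choice of $\Lambda^*=\Lambda(\tau)$, and different $\Lambda^*$ give different gluing functions on $\Lambda'_1$. Let $\Phi(t)$ be $t^2$ times the left side of \eqref{E:four}. It is elliptic, with a pole of order at most $8$ at $t\equiv q$ and no other pole. Condition \eqref{E:four} reads
\begin{equation*}
\frac{\mu(\tau)}\tau\bigl(\Phi(\tau)-\Phi(1/\tau)\bigr)=0.
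\end{equation*}
The odd function $\mu(\tau)/\tau$ has a triple zero at $q$ and simple poles at $1,-1,-q$, where the bracket vanishes. So the left side is even and elliptic, with a single pole of order at most $4$.

Let $X$ be an even elliptic function whose only pole is a double pole at $q$. The equation is quadratic in $X(\tau)$ and linear in $X(\xi')$, where $\Lambda'_1=\Lambda(\xi')$. Hence $\Lambda^*\mapsto\Lambda'_1$ is a rational map of degree at most two.

The degree is generically two if it is two in one example. Take $\Lambda_0=\Lambda_1=\Lambda_2=\Lambda'_1=\Lambda(\sqrt{-1})$ and $\mathbf u$ generic. Then $\Phi(-t)=\nu(t)^{-4}\Phi(t)$. At $\tau=\sqrt{-1}$ and at $\tau=q\sqrt{-1}$ one has $-\tau\equiv1/\tau$ and $\nu(\tau)^2=1$. So both points solve the equation, and the map is not injective. It is not constant either: if $\alpha$ is one of the four parameters in \eqref{E:four}, then $\Phi$ vanishes at $q\sqrt{-1}/\alpha$ but not at the inverse point. Thus the degree is two.

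Finally, the configurations which are not admissible lie over a set of data of positive codimension. \qed

\medskip

Write $R_\pm$ for the kernels of $R_1(\omega_\pm)$. A kernel $\phi(x',x,x_2)$ is called an intertwiner if $F\mapsto\sum_x\mu(x)\phi(x',x,x_2)F(x,x_2)$ has the property in Proposition \ref{P:int}. This is a separate condition on each of the four \emph{blocks} obtained by choosing sheets for $x'$ and $x$. The following lemma is proved in Appendix \ref{A:sol}.

\begin{lemma}\label{L:sol}
For generic data, the blocks of $R_+$ and $R_-$ form a basis of the intertwiners on each pair of sheets. Such an intertwiner $\phi$ is zero if, for one value of $x_2$, either $\lim_{x'\to0}\phi$ or $\lim_{x'\to\infty}\phi/\chi'_+$ vanishes for all $x$.
\end{lemma}

\begin{theorem}\label{T:conv}
For generic data, let $\phi$ be an intertwiner from $\Lambda_1$ to $\Lambda'_1$ and $\phi'$ an intertwiner in the opposite direction. Suppose that
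\begin{equation}\label{E:hyp}
\sum_{x'\in\Lambda'_1}\mu(x')\,\phi'(x'',x',x_2)\,\phi(x',x,x_2)=\frac{\delta_{x,x''}}{\mu(x)}
\end{equation}
for all $x$ and $x_2$ and for all $x''$ in one sheet $\Sigma$ of $\Lambda_1$. Then $\phi=d'(x')R_+d(x)$ or $\phi=d'(x')R_-d(x)$, where $d$ and $d'$ are constant on each sheet.
\end{theorem}

\emph{Proof}: By Lemma \ref{L:sol}, the blocks of $\phi$ and $\phi'$ are combinations of the kernels belonging to $\omega_\pm$ and $r_1\omega_\pm$. On each sheet they therefore have the asymptotics \eqref{E:smooth}, and \eqref{E:hyp} converges absolutely. By \eqref{E:R}, the transposed kernels of $r_1\omega_\pm$ are the kernels $R_\pm$ for the parameters $1/u_i$. So the second part of the lemma also applies to $\phi'$ in the variable $x'$.

Let $F$ be finitely supported, $G=\phi F$, and $Y$ a generator. By \eqref{E:hyp}, $\phi'\phi$ is the restriction to $\Sigma$, which is a module map. Hence $\phi'YG=Y\phi'G$ on $\Sigma$. Let a subscript $M$ denote truncation to $p^M\leq|x'|\leq p^{-M}$. Since $\phi'YG_M=Y\phi'G_M$, it follows that
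\begin{equation*}
\lim_{M\to\infty}\phi'\bigl(YG_M-(YG)_M\bigr)=0\quad\text{on }\Sigma.
\end{equation*}
The function in parentheses is supported at the cuts. By \eqref{E:gen1} below, only the inner cuts survive for $Y=e_1$, and only the outer cuts for $Y=f_0$. As $\mu(x')/x'$ has opposite values on the two sheets, each of the limits
\begin{equation}\label{E:bd}
\begin{gathered}
\lim_{x'\to0}\phi'(x'',x',x_2)\,\phi(px',x,px_2),\\
\lim_{x'\to\infty}x'^2\,\phi'(x'',x',x_2)\,\phi(px',x,px_2)
\end{gathered}
\end{equation}
has the same value on both sheets of $\Lambda'_1$.

Fix $x_2$. By \eqref{E:hyp}, there is a sheet of $\Lambda'_1$ on which neither $\phi$ nor $\phi'$ vanishes identically. By Lemma \ref{L:sol}, neither limit in \eqref{E:bd} vanishes for all $x''$ and $x$. Therefore the two limits of $\phi$ at $0$ are nonzero multiples of each other as functions of $x$. Rescale one sheet of $\Lambda'_1$ so that they agree. In the same way, there is a gluing function $\chi'$ such that the two limits of $\phi/\chi'$ at $\infty$ agree.

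Now restrict $x$ to one sheet. On one sheet of $\Lambda'_1$ write $\phi=m_+R_++m_-R_-$. On the other sheet the difference of the two sides has the limit $0$ at the origin, so it vanishes by Lemma \ref{L:sol}. Thus the formula holds on all of $\Lambda'_1$.

By the same lemma, the limits of $R_\pm/\chi'_\pm$ at $\infty$ are linearly independent functions of $x$. So each of $m_\pm\chi'_\pm/\chi'$ has the same value on both sheets. At least one of $\chi'_\pm$ is not proportional to $\chi'$. Its coefficient vanishes for both sheets of $x$. \qed

\begin{corollary}\label{C:G}
Consider the parameters in \cite[Corollary 4]{G} for which the constant on the right side is nonzero. For almost all of them, each of the operators $r_+$ and $r_-$ of \cite{G} equals $R_+$ or $R_-$, up to constant factors on the summands of its source and target. With the normalization \eqref{E:R}, it obeys the Yang-Baxter equation \eqref{E:YBex}.
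\end{corollary}

\emph{Proof}: Under the identifications of section \ref{S:U}, the two formulae of \cite[Corollary 4]{G} are \eqref{E:hyp} up to the constant. Only the ratios of the $u_i$ enter the kernels. The real parameters $\epsilon_1,\epsilon'_1,\epsilon_2,\epsilon_4$, $q^{2\sigma_1},q^{2\sigma_2}$ and the parameter $z$ are local coordinates for the four lattices and these ratios. So almost all their values are generic, and Theorems \ref{T:conv} and \ref{T:YB} apply. \qed

\appendix

\section{The intertwining property}\label{A:int}

By \eqref{E:mu}--\eqref{E:chi}, the product $\mu(x)R^j_\omega(x'|x_{j-1},x,x_{j+1})$ is unchanged when all four heights are multiplied by $p$. On each tensor product, $R_j$ therefore acts on the factors $j$ and $j+1$ only. It preserves $y_jy_{j+1}$ and so commutes with $q^{h_i}$. The constants $c_k$ with $k\neq j$ are unchanged by $r_j$, and a common factor of $c_j$ and $c_{j+1}$ does not affect the intertwining condition. Hence it suffices to prove Proposition \ref{P:int} for $n=2$.

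Write $x=x_1$. Let $D$ and $T$ be the shifts $x\to px$ and $x_2\to px_2$. The shifts of $y_1$ and $y_2$ are $DT$ and $T$. With the factor $(1-p)^{-1}$ omitted, \eqref{E:V} gives
\begin{equation}\label{E:gen1}
\begin{aligned}
e_1&=-q(AD+B)T,&f_0&=-q\Bigl(\frac x{\zeta_1x_2}AD+\frac x{\zeta_2x_0}B\Bigr)T,\\
f_1&=(\tilde AD^{-1}+\tilde B)T^{-1},&e_0&=\Bigl(\frac{\zeta_1x}{x_2}\tilde AD^{-1}+\frac{\zeta_2x}{x_0}\tilde B\Bigr)T^{-1},
\end{aligned}
\end{equation}
where
\begin{align*}
A&=qb_2\Bigl(\frac{x_0}x-qb_1\Bigr),&B&=\frac{x_0}{x_2}-qb_2\frac{x_0}x,\\
\tilde A&=\frac{x_2}{qb_2}\Bigl(\frac1x-\frac1{qb_1x_0}\Bigr),&\tilde B&=1-\frac{x_2}{qb_2x}.
\end{align*}
Put $\gamma=qu_3/u_2$ and
\begin{equation*}
\mathsf D=\frac{u_3}{u_2}D,\qquad\mathsf P=\frac{u_3}x(D-1),\qquad\mathsf Q=\frac x{u_3}(1-\gamma^2D).
\end{equation*}
Collecting terms in \eqref{E:gen1} yields
\begin{equation}\label{E:gen2}
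\begin{split}
e_1&=-q\Bigl(\frac{qx_0}{u_4}\mathsf P-\frac{pu_1}{u_4}\mathsf D+\frac{x_0}{x_2}\Bigr)T,\\
f_0&=-q\Bigl(\frac1{u_4x_2}\mathsf Q+\frac{qx_0}{u_1u_4x_2}\mathsf D-\frac q{u_4^2}\Bigr)T,\\
f_1&=\Bigl(1-\frac{u_4x_2}{pqu_2u_3}\mathsf D^{-1}\mathsf P-\frac{u_4x_2}{pu_1x_0}\mathsf D^{-1}\Bigr)T^{-1},\\
e_0&=\Bigl(\frac{u_1u_4}q\mathsf D^{-1}-\frac{u_2u_3u_4}{x_0}\mathsf D^{-1}\mathsf Q-\frac{u_4^2x_2}{qx_0}\Bigr)T^{-1}.
\end{split}
\end{equation}

The operators $\mathsf D^{\pm1},\mathsf P,\mathsf Q$ preserve $\mathcal S(\Lambda_1,\chi_1)$. So the functions which lie in this space for all $x_0,x_2$ form a module $\mathcal M_\omega$ containing $\mathcal F_c$. By \eqref{E:W} and Lemma \ref{L:asy}, $S_i$ maps $\mathcal M_\omega$ into $\mathcal M_{s_i\omega}$. It remains to show that each $S_i$ is a module map.

The relation $K_\beta(y)/K_\beta(py)=(1-q\beta y)/(1-qy/\beta)$ shows that multiplication by $K_{1/b}(y)$ replaces $b$ by $1/b$ in \eqref{E:V}. Up to a function of $x_0$, the operator $S_1$ is multiplication by $K_{1/b_1}(y_1)$. Up to a constant, $S_3$ is multiplication by $\chi_{1/b_2}(x,\Lambda_2)K_{1/b_2}(y_2)$. Its first factor changes $c_1=1/(qb_2)$ into $b_2/q$, as required. So $S_1$ and $S_3$ are module maps.

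In \eqref{E:gen2}, the parameters $u_2$ and $u_3$ enter only through their product and through $\mathsf D,\mathsf P,\mathsf Q$. For $S_2$ it therefore suffices to show
\begin{equation}\label{E:three}
S_2\mathsf D=\mathsf D'S_2,\qquad S_2\mathsf P=\mathsf P'S_2,\qquad S_2\mathsf Q=\mathsf Q'S_2,
\end{equation}
where a prime exchanges $u_2$ and $u_3$. For $W=W_\alpha$ with $\alpha=qu_2/u_3$, equations \eqref{E:W} and \eqref{E:chi} give
\begin{equation*}
W(x,t/p)=\alpha^2W(px,t)=\frac{qx-\alpha t}{qx-t/\alpha}\,W(x,t).
\end{equation*}
The first equality and $\mu(pt)=p\mu(t)$ prove the first relation in \eqref{E:three}. The two equalities also imply
\begin{align*}
\frac{u_3}t\bigl(W(x,t/p)-W(x,t)\bigr)&=\frac{u_2}x\bigl(W(px,t)-W(x,t)\bigr),\\
\frac t{u_3}\bigl(W(x,t)-\alpha^{-2}W(x,t/p)\bigr)&=\frac x{u_2}\bigl(W(x,t)-\alpha^2W(px,t)\bigr).
\end{align*}
After summation by parts these are the other two relations, up to multiples of
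\begin{equation*}
\sum_{t\in\Lambda_1}\frac{\mu(t)}t\bigl(\Psi(t)-\Psi(t/p)\bigr).
\end{equation*}
Here $\Psi(t)=W(x,t)F(pt)$ for $\mathsf P$, and $\Psi(t)=t^2W(x,t)F(pt)$ for $\mathsf Q$. On each sheet the sum telescopes. For $F\in\mathcal S(\Lambda_1,\chi_1)$, the function $\Psi$ has limits at $0$ and $\infty$ which do not depend on the sheet. Since $\mu(t)/t$ has opposite values on the two sheets, the sum vanishes. This proves Proposition \ref{P:int}. \qed

\section{Solutions of the intertwining condition}\label{A:sol}

Lemma \ref{L:sol} is proved in three steps.

\emph{Step 1: two neighbouring values determine a block.} Let $\psi=\mu(x)\phi$. By \eqref{E:gen1}, the condition for $e_1$ is
\begin{multline*}
A'(x')\psi(px',x,px_2)+B'(x')\psi(x',x,px_2)\\
=A(x/p)\psi(x',x/p,x_2)+B(x)\psi(x',x,x_2),
\end{multline*}
where $A'$ and $B'$ belong to the target. The condition for $f_0$ has the same four terms, multiplied by
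\begin{equation*}
\frac{x'}{\zeta_2x_2},\qquad\frac{x'}{\zeta_1x_0},\qquad\frac x{p\zeta_1x_2},\qquad\frac x{\zeta_2x_0}.
\end{equation*}
For generic data the coefficients are nonzero and these four numbers are distinct. So if two of the four values of $\psi$ vanish, all four do. The conditions for $f_1$ and $e_0$ are related in the same way, by the numbers $\zeta_2x'/x_2$, $\zeta_1x'/x_0$, $p\zeta_1x/x_2$, $\zeta_2x/x_0$.

Label $(x',x,x_2)$ by the exponents $(k,l,m)$ of $p$. The rule just found applies to the quadruples
\begin{equation*}
Q^\pm(k,l,m)=\{(k\pm1,l,m\pm1),\,(k,l,m\pm1),\,(k,l\mp1,m),\,(k,l,m)\}.
\end{equation*}
Suppose that $\psi$ vanishes at $(0,0,0)$ and $(1,0,0)$. The quadruples $Q^+(0,0,-1)$ and $Q^-(1,0,1)$ give zeros at $(0,0,-1)$ and $(1,0,1)$. Then $\psi$ vanishes on $Q^\pm(0,0,0)$ and $Q^\pm(1,0,0)$. These contain the translates of the initial pair by $\pm(0,1,0)$, $\pm(0,0,1)$ and $\pm(1,0,1)$, which generate $\mathbb Z^3$. Hence $\psi=0$. In particular, the solution space has dimension at most two.

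\emph{Step 2: the blocks of $R_+$ and $R_-$ are independent.} Restrict $x$ to one sheet, and let $m_+R_++m_-R_-$ vanish on one sheet of $\Lambda'_1$. Then its germ at $0$ vanishes. By Step 1 it vanishes on the other sheet too. Since $\chi'_+/\chi'_-$ takes different values on the two sheets, the germs of $m_\pm R_\pm/\chi'_\pm$ at $\infty$ vanish separately. Step 1 gives $m_\pm R_\pm=0$. By \eqref{E:RR}, no column of $R_\pm$ is zero. Hence $m_\pm=0$.

\emph{Step 3: the limits determine a block.} By Steps 1 and 2, $\phi F$ has a convergent expansion $\sum_ka_k(F,x_2)x'^k$ near $0$ for finitely supported $F$. Suppose that $a_0(\cdot,x_2)=0$ for one $x_2$. Apply \eqref{E:gen2} for the target. It shows that $a_0(f_0F,x_2)$ and $a_0(e_0F,x_2)$ are multiples of $a_0(F,px_2)$ and $a_0(F,x_2/p)$. The multiples are nonzero unless $\zeta_1x_0=\zeta_2x_2$, which is excluded for generic data. So $a_0$ vanishes identically.

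If $a_0,\ldots,a_k$ vanish identically, then $a_k(e_1F,x_2)$ is a nonzero multiple of $a_{k+1}(F,px_2)$. By induction the germ vanishes, and Step 1 gives $\phi=0$. For the expansion of $\phi F/\chi'_+$ at $\infty$ the argument is the same. There $e_1$ and $f_1$ move $x_2$, and $f_0$ lowers the order. \qed

\end{document}
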